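\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\nc}{\newcommand}

\nc{\slt}{\mathfrak{sl}_2}
\nc{\C}{\mathbb C }
\nc{\Z}{\mathbb Z }
\nc{\be}{\beta}
\nc{\La}{\Lambda}
\nc{\la}{\lambda}
\nc{\ve}{\varepsilon}
\nc{\ch}{{\mathop {\rm ch}}}
\nc{\bra}{\langle}
\nc{\ket}{\rangle}
\nc{\y}{{\bf y}}
\nc{\bk}{{\bf k}}
\nc{\bb}{{\bf b}}
\nc{\pa}{\partial}
\nc{\ld}{\ldots}
\nc{\cd}{\cdots}
\nc{\qb}[2]{\genfrac{(}{)}{0pt}{}{#1}{#2}_q}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Finitized principal subspaces]
{Finitized principal subspaces for lattice vertex operators: relations,
Jack polynomials and fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be an extremal vector in a module over a lattice vertex superalgebra.
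We study the space generated from $v$ by finitely many modes of the vertex
operators. For even lattices of rank one B.~Feigin and E.~Feigin found its
character and a basis of Jack polynomials, and stated two conjectures. We find the
character for a family of lattices of any rank and parity, attached to chordal
graphs, and the defining relations when the graph is complete. This proves the
conjecture on the odd case. The fusion conjecture for $\phi_{\sqrt{2m}}(z)$ and
$n$ modes turns out to be false exactly when $m\ge 2$ and $n\ge m+2$. We prove a
corrected version: for $m\ge2$ the fusion limit at the points $z_1,\ld,z_n$ is the
finitization if and only if the $z_j$ that enter the relations between distinct
particles are values of a polynomial of degree at most two in $j$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\phi(z)=\sum_{r\in\Z}a_rz^{-r-1}$ be the vertex operator attached to a lattice
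vector of square length $2m$. Take an extremal vector $v$ with $a_{n-1}v\ne 0$ and
$a_rv=0$ for $r\ge n$. The space $V=\C[a_0,\ld,a_{n-1}]\cdot v$ is called the
finitization of the principal subspace. The paper \cite{ff} of B.~Feigin and
E.~Feigin contains one main theorem and two conjectures about it.

1) The theorem: the $k$-particle component of $V$ has a basis of Jack polynomials,
labeled by the diagrams inside the rectangle $k\times(n-1-m(k-1))$. Hence
$\dim V=F^{(m)}_n$, where $F^{(m)}_n=n+1$ for $n<m$ and
$F^{(m)}_n=F^{(m)}_{n-1}+F^{(m)}_{n-m}$ for $n\ge m$.

2) The fusion conjecture \cite[Conjecture 5.1]{ff}. Write the ring
$$R=\C[y_1,\ld,y_n]/\bra y_iy_j\ket_{|i-j|<m}$$
in the generators $a_r=\sum_j z_j^ry_j$, $0\le r<n$. Then the ideal of relations
should tend to the annihilator of $v$ when pairwise distinct points $z_j$ go to
zero in such a way that
\begin{equation}
\label{regime}
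\frac{z_2-z_1}{z_1}\to 0,\qquad \frac{z_{j+1}-z_j}{z_j-z_{j-1}}\to 0,\quad 1<j<n.
\end{equation}

3) The odd case \cite[Conjecture 5.2]{ff}. For a vector of square length $2m-1$ the
space $\bigwedge(a_0,\ld,a_{n-1})\cdot v$ should also have dimension $F^{(m)}_n$.

In this paper we extend 1) to odd lattices, extend its character formula to higher
rank, and settle both conjectures.

Let $m_1,\ld,m_d$ be positive integers and let $\Gamma$ be a chordal graph on
$\{1,\ld,d\}$. We write $i\sim j$ for adjacent vertices. Chordality means that,
after renumbering,
\begin{equation}
\label{peo}
\text{for each $i$ the vertices $j<i$ with $j\sim i$ are pairwise adjacent.}
\end{equation}
Consider a lattice with a basis $\be_1,\ld,\be_d$ such that
\begin{equation}
\label{gram}
\bra\be_i,\be_i\ket\in\{2m_i-1,\,2m_i\},\qquad
\bra\be_i,\be_j\ket=\begin{cases} m_i+m_j-1,& i\sim j,\\
m_i+m_j,& i\not\sim j,\ i\ne j.\end{cases}
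\end{equation}
Let $a_{i,r}$ be the modes of the corresponding vertex operators. Fix an integer
$M\ge\max m_i$ and an extremal vector $v=|\eta\ket$ with
$\bra\eta,\be_i\ket=-(M-m_i+1)$. Let $V$ be the space generated from $v$ by all
$a_{i,r}$ with $r\ge0$. The case $d=1$, $M=n+m-1$ covers all positive lattices of
rank one and all $n\ge1$. We prove (Theorem \ref{char}) that
$$\ch\, V=\sum_{k_1,\ld,k_d}z_1^{k_1}\cd z_d^{k_d}
\prod_{i=1}^d\qb{N+k_i+\sum_{j<i,\,j\sim i}k_j}{k_i},\qquad N=M-\sum_i m_ik_i,$$
where the sum is over all $k_i\ge0$ with $N\ge0$.

Now let $\Gamma$ be complete and put $a_i(u)=\sum_{r\ge0}a_{i,r}u^{-r-1}$. We show
(Theorem \ref{rel}) that the defining relations of $V$ are the following:
\begin{quote}
every product of the derivatives $a_i^{(p)}(u)$, $0\le p<m_i$, has a pole of order
at most $M$ at $u=0$.
\end{quote}
In rank one we also obtain, for both parities, a basis of Jack polynomials and a
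monomial basis (Theorem \ref{Jack}). Conjecture 3) follows (Corollary \ref{dim}).

Conjecture 2) fails whenever $m\ge2$ and $n\ge m+2$, and it fails for every family
satisfying (\ref{regime}) (Corollary \ref{false}). Nevertheless $V$ is a limit of
$R$ if the points are chosen differently. For $m\ge2$ we find all $(z_1,\ld,z_n)$
for which the limit along $(\ve z_1,\ld,\ve z_n)$, $\ve\to0$, gives the annihilator
of $v$ (Theorem \ref{fusion}). For $n\ge 2m$ these are exactly the sequences
$$z_j=\zeta_2j^2+\zeta_1j+\zeta_0 .$$

Let us mention earlier work. In the even case with $m=1$ the relations, the monomial
basis and the fusion construction are known from \cite{cp,one}. If $\Gamma$ is
complete and all $\bra\be_i,\be_i\ket=2$, then $V$ is a Weyl module for
$\mathfrak{sl}_{d+1}$, see \cite{cl}. Infinite-dimensional principal subspaces of
general lattices are studied in \cite{mp}, and the odd case of rank one in
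\cite{ke}. The spaces with Fibonacci characters in \cite{ka} are quotients of
principal subspaces, while $V$ is a subspace. Finitizations for some lattices with
negative scalar products are described in \cite{do}. For rectangular Jack
polynomials and vertex operators see \cite{my,cj}.

Our main tool is the computation of the annihilator of the product
$\prod_{s<l}(x_s-x_l)^{w_s+w_l-1}$ in a truncated polynomial ring. We replace the
powers by products of shifted linear factors and evaluate on a grid. This idea
comes from the proof of the Dyson identity by Karasev and Petrov \cite{kp}. The
passage to chordal graphs uses the Solomon--Terao ideals of free arrangements
\cite{ammn}. Linear and quadratic grids are familiar from the theory of
interpolation Jack polynomials \cite{ks,ok}, and the sufficiency part of Theorem
\ref{fusion} is close to that theory. Okounkov \cite{ok} classifies infinite grids
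by a different property, the extra vanishing.

The sections are arranged as follows.

The first section contains the commutative algebra.

In the second section we apply it to vertex operators and obtain the relations and
the bases.

The third section gives the characters and the dimensions.

The fourth section deals with the fusion procedure.

In the last section we show that for $m\ge3$ the fusion theorem does not extend to
all higher levels, and we say what remains open.

\section{Commutative algebras}
We use two standard facts about complete intersections (see \cite{bh,wi}). Let
$f_1,\ld,f_k$ be homogeneous elements of positive degree in a graded polynomial
ring with $k$ generators of degrees $c_1,\ld,c_k>0$. Suppose that the quotient by
$\bra f_1,\ld,f_k\ket$ is finite-dimensional.

(A) The quotient has Hilbert series $\prod_s(1-q^{\deg f_s})/(1-q^{c_s})$. Its top
component is one-dimensional and is contained in every nonzero ideal.

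(B) If $f_s=\sum_l T_{sl}f'_l$, where $f'_1,\ld,f'_k$ are homogeneous of positive
degree and the $T_{sl}$ are homogeneous of the matching degrees, then
$\bra f_1,\ld,f_k\ket:\det T=\bra f'_1,\ld,f'_k\ket$.

Here $I:F$ denotes the ideal of all $f$ with $fF\in I$.

Let $S=\C[x_1,\ld,x_k]$. Fix positive integers $w_1,\ld,w_k$ and $M\ge\max w_s$.
Put $w=\sum w_s$, $N=M-w$ and
$$G(t)=\prod_{s=1}^k(1-x_st)^{-w_s}=\sum_{r\ge0}g_rt^r,\qquad
D=\prod_{s<l}(x_s-x_l)^{w_s+w_l-1}.$$
Define two ideals of $S$:
$$J=\bra g_r\ket_{r>N},\qquad K=\bra x_s^{M-w_s+1}\ket_{1\le s\le k}.$$
If $N<0$, then $J=S$, since $g_0=1$.

\begin{lem}
\label{ci}
Let $N\ge0$. Then $J=\bra g_{N+1},\ld,g_{N+k}\ket$ and $\dim S/J<\infty$.
\end{lem}
\begin{proof}
We have $\prod_s(1-x_st)\cdot G'(t)=B(t)G(t)$, where $B\in S[t]$ has degree less
than $k$ in $t$. The coefficient of $t^{r-1}$ shows that $rg_r$ lies in the ideal
generated by the $g_j$ with $r-k\le j<r$. This gives the first claim. At a common
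zero of $J$ both $G(t)$ and $G(t)^{-1}$ are polynomials in $t$. Hence $G=1$ and all
$x_s$ vanish.
\end{proof}

Consider a row of cells $1,\ld,M$ and $k$ rods of lengths $w_1,\ld,w_k$. When the
$s$-th rod covers $w_s$ consecutive cells, its center belongs to the set
$$C_s=\Big\{j+\frac{w_s-1}{2}:\ 1\le j\le M-w_s+1\Big\}.$$
Put $C=C_1\times\cd\times C_k$, and let $X\subset C$ consist of the placements in
which no two rods overlap. The set $X$ is nonempty if and only if $N\ge0$.

\begin{lem}
\label{deform}
Let $\zeta(c)=\zeta_2c^2+\zeta_1c+\zeta_0$. There exist polynomials $g_r^\zeta$,
homogeneous of degree $r$ in $x_1,\ld,x_k,\zeta_0,\zeta_1,\zeta_2$, such that
$g_r^0=g_r$ and
$$g_r^\zeta(\zeta(c_1),\ld,\zeta(c_k))=0\quad\text{for } r>N,\ (c_1,\ld,c_k)\in X.$$
If all $w_s$ are equal, they are symmetric in $x_1,\ld,x_k$.
\end{lem}
\begin{proof}
If $x=\zeta(c)$, then $\zeta(c\pm\tau)=x+\zeta_2\tau^2\pm\tau\zeta'(c)$, and therefore
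$$(u-\zeta(c+\tau))(u-\zeta(c-\tau))=
(u-x-\zeta_2\tau^2)^2-\tau^2(4\zeta_2x+\zeta_1^2-4\zeta_0\zeta_2).$$
Multiply the right hand sides over the positive numbers
$\tau=\frac{w_s-1}2,\frac{w_s-3}2,\ld$, and include the factor $u-x$ if $w_s$ is
odd. We obtain a polynomial $\pi_s(u,x)$, monic in $u$ and homogeneous of degree
$w_s$ in $u,x,\zeta_0,\zeta_1,\zeta_2$. For $\zeta=0$ it equals $(u-x)^{w_s}$. For
$c\in C_s$ the polynomial $\pi_s(u,\zeta(c))$ is the product of $u-\zeta(j)$ over
the cells $j$ covered by the rod with center $c$. Define $g_r^\zeta$ by the
expansion at $u=\infty$:
\begin{equation}
\label{gz}
\frac{\prod_{j=1}^M(u-\zeta(j))}{\prod_{s=1}^k\pi_s(u,x_s)}=
\sum_{r\ge0}g_r^\zeta u^{N-r}.
\end{equation}
If $x_s=\zeta(c_s)$ and the rods do not overlap, the left hand side is a polynomial
in $u$.
\end{proof}

\begin{theo}
\label{key}
$K:D=J$.
\end{theo}
\begin{proof}
By the Combinatorial Nullstellensatz \cite{al}, a polynomial $F$ vanishing on $C$
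is a sum of terms $h_s\prod_{c\in C_s}(x_s-c)$ of degrees at most $\deg F$. Thus
\begin{equation}
\label{cn}
\text{if } F|_C=0 \text{ and } \deg F\le p,\text{ then the degree $p$ part of $F$ lies in } K.
\end{equation}
Put
$$\tilde D=\prod_{s<l}\prod_\tau(x_s-x_l-\tau),\qquad
\tau\in\frac{w_s+w_l}2+\Z,\quad |\tau|<\frac{w_s+w_l}2 .$$
The top part of $\tilde D$ is $D$, and the set of zeros of $\tilde D$ in $C$ is
exactly $C\setminus X$. If $N<0$, then (\ref{cn}) gives $D\in K$ and both ideals
equal $S$.

Let $N\ge0$ and take $\zeta(c)=c$. The top part of $g_r^\zeta\in S$ is $g_r$. For
$r>N$ the product $g_r^\zeta\tilde D$ vanishes on $C$, so $g_rD\in K$. Hence
$J\subset K:D$.

By Lemma \ref{ci} and (A), the top degree of $S/J$ is $\sigma=kN+\binom k2$. A
homogeneous polynomial of larger degree has the form $\sum_{r>N}h_rg_r$ with
homogeneous $h_r$. Subtracting $\sum h_rg_r^\zeta$ lowers its degree and keeps its
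values on $X$. So every function on $X$ is represented by a polynomial of degree at
most $\sigma$. Choose such a polynomial $f$ which is nonzero at exactly one point
$(c_1,\ld,c_k)$ of $X$. Then for some $b\ne0$ the polynomial
$$f\tilde D-b\prod_{s=1}^k\ \prod_{c\in C_s,\ c\ne c_s}(x_s-c)$$
vanishes on $C$. Note that $\deg D=(k-1)w-\binom k2$, and so
$\sigma+\deg D=\sum_s(M-w_s)$. Let $f_\sigma$ be the degree $\sigma$ part of $f$.
By (\ref{cn}),
$$f_\sigma D\equiv b\prod_s x_s^{M-w_s}\not\equiv0\pmod K.$$
Thus the ideal $(K:D)/J$ does not contain the top component of $S/J$. By (A) it is
zero.
\end{proof}

We need one more description of $J$. For $\bb=(b_1,\ld,b_k)$ with
$0\le b_s\le w_s$ let $\rho_{\bb,r}$ be the coefficient of $u^{-r}$ in the expansion
of $\prod_s(u-x_s)^{-b_s}$ at $u=\infty$.

\begin{lem}
\label{span}
As a vector space, $J$ is spanned by the products $h\rho_{\bb,r}$, where $r>M$ and
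$h$ is a monomial in the variables $x_s$ with $b_s=0$.
\end{lem}
\begin{proof}
Let $b_s>0$ and let $\bb'$ be obtained from $\bb$ by lowering $b_s$ by one. Then
$$\rho_{\bb',r}=\rho_{\bb,r+1}-x_s\rho_{\bb,r}.$$
This identity shows that the span in question is an ideal. It also shows that all
$\rho_{\bb,r}$ with $r>M$ belong to the ideal generated by the elements
$\rho_{(w_1,\ld,w_k),r}$, $r>M$. These elements are equal to $g_{r-w}$ for $r\ge w$
and to zero for $r<w$, so they generate $J$.
\end{proof}

Now let $\Gamma$ satisfy (\ref{peo}). Given $\bk=(k_1,\ld,k_d)$ with $\sum k_i=k$,
divide $\{1,\ld,k\}$ into consecutive blocks $B_1,\ld,B_d$ of sizes $k_1,\ld,k_d$,
and put $w_s=m_i$ for $s\in B_i$. Let $W$ be the group of permutations preserving
each block. We say that two indices $s\ne l$ are linked if they lie in the same
block or in blocks adjacent in $\Gamma$. Put
$$\Delta=\prod_{s<l}(x_s-x_l),\qquad
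Q=\prod_{s<l\ \text{not linked}}(x_s-x_l),\qquad \nu_i=\sum_{j<i,\ j\sim i}k_j,$$
and define $J_\Gamma=K:(QD)$. By Theorem \ref{key}, $J_\Gamma=J:Q$. In particular,
$J_\Gamma=S$ for $N<0$, and $J_\Gamma=J$ if $\Gamma$ is complete.

\begin{prop}
\label{chord}
Let $N\ge0$. Then $J_\Gamma$ is generated by $k$ homogeneous $W$-invariant
polynomials of degrees $N+\nu_i+r$, $1\le i\le d$, $1\le r\le k_i$. The algebra
$S^W/(J_\Gamma\cap S^W)$ has Hilbert series $\prod_i\qb{N+\nu_i+k_i}{k_i}$.
\end{prop}
\begin{proof}
Consider the vector fields $\theta_p=\sum_l x_l^p\,\pa/\pa x_l$, $0\le p<k$. From
$\theta_pG=G\sum_l w_lx_l^pt/(1-x_lt)$ and $tG'=\theta_1G$ we obtain
\begin{gather*}
\theta_0g_{N+2}=(M+1)g_{N+1},\\
\theta_pg_{N+2}=(N+p+1)g_{N+p+1}-\sum_{j=1}^{p-1}\Big(\sum_lw_lx_l^j\Big)g_{N+p+1-j},
\quad p\ge1.
\end{gather*}
So, by Lemma \ref{ci}, the $k$ polynomials $\theta_pg_{N+2}$ generate $J$.

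Call a polynomial vector field $\theta$ tangent if $x_s-x_l$ divides
$\theta(x_s-x_l)$ for all linked $s,l$. Each $\theta_p$ is tangent. We construct a
basis of tangent fields (compare \cite{st}). Let $E_i$ be the union of the blocks
$B_j$ with $j<i$, $j\sim i$. Let $U_i$ be the union of the blocks $B_j$, where $j$
runs over the connected component of $i$ in the subgraph of $\Gamma$ induced on
$\{i,\ld,d\}$. Put
$$\vartheta_{i,r}=\sum_{l\in U_i}x_l^{r-1}\prod_{s\in E_i}(x_l-x_s)\frac{\pa}{\pa x_l},
\qquad 1\le r\le k_i .$$
These fields are $W$-invariant. To see that they are tangent, it is enough to
consider linked indices $l\in U_i$, $s\notin U_i$ and to show that $s\in E_i$. Let
$s\in B_j$. Then $j<i$, and there is a path from $j$ to $i$ whose inner vertices are
all greater than $i$. Take a shortest such path. If it had inner vertices, the two
neighbors on the path of the largest one would be adjacent by (\ref{peo}), and the
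path could be shortened. Hence $j\sim i$ and $s\in E_i$.

The coefficient matrix of the fields $\vartheta_{i,r}$ is block triangular. Its
determinant is
$$\pm\prod_i\Big(\prod_{s<l,\ s,l\in B_i}(x_s-x_l)
\prod_{l\in B_i,\ s\in E_i}(x_s-x_l)\Big)=\pm\Delta/Q .$$
Saito's criterion \cite{sa} says that $k$ tangent fields with this determinant form
a basis of the $S$-module of tangent fields. The coefficient matrix of the
$\theta_p$ has determinant $\pm\Delta$. So the $\theta_p$ are expressed through the
$\vartheta_{i,r}$ by a matrix over $S$ with determinant $\pm Q$. Applying all these
fields to $g_{N+2}$ and using (B), we get
$$J:Q=\bra\vartheta_{i,r}\,g_{N+2}\ket_{i,r}.$$
This is the first claim. Averaging over $W$ shows that the same elements generate
the ideal $J_\Gamma\cap S^W$ of $S^W$. The ring $S^W$ is a polynomial ring with
generators of degrees $1,\ld,k_i$, $1\le i\le d$. It remains to apply (A).
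\end{proof}

\section{Vertex operators and finitization}
Embed the lattice (\ref{gram}) into a complex vector space $\mathfrak h$ with a
nondegenerate form, keeping the $\be_i$ linearly independent. For
$\mu\in\mathfrak h$ let $H_\mu$ be the Fock module over the Heisenberg algebra of
$\mathfrak h$ with highest vector $|\mu\ket$. The creation operators are denoted by
$h(-r)$, $h\in\mathfrak h$, $r>0$. Take $M\ge\max m_i$ and $v=|\eta\ket$ with
$\bra\eta,\be_i\ket=-(M-m_i+1)$.

Let $\phi_i(z)=\sum_r a_{i,r}z^{-r-1}$ be the vertex operator of $\be_i$ (see
\cite{kac}). Its parity is that of $\bra\be_i,\be_i\ket$. All scalar products
(\ref{gram}) are positive, so the modes supercommute. Let $A$ be the free
supercommutative algebra generated by $a_{i,r}$, $r\ge0$. Then
$$V=A\cdot v\simeq A/I,$$
where $I$ is the annihilator of $v$. We denote by $A^\bk$, $I^\bk$, $V^\bk$ the
components of degree $k_i$ in the modes of $\phi_i$, $1\le i\le d$. Thus
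$V^\bk\subset H_{\eta+\sum k_i\be_i}$.

Fix $\bk\ne0$ and keep the notation of Proposition \ref{chord}. Write $i(s)=i$ for
$s\in B_i$ and define a linear map
$$\Phi:S\to A^\bk,\qquad x_1^{r_1}\cd x_k^{r_k}\mapsto a_{i(1),r_1}\cd a_{i(k),r_k}.$$
Let $\delta$ be the product of the Vandermonde determinants of the blocks $B_i$ with
odd $\phi_i$, and $\delta'$ the same product for even $\phi_i$. The space
$\delta S^W$ is an isotypic component of the $W$-module $S$. The map $\Phi$ vanishes
on the other components and sends $\delta S^W$ isomorphically onto $A^\bk$.

\begin{prop}
\label{real}
For $f\in S^W$ we have $\Phi(\delta f)v=0$ if and only if $f\in J_\Gamma$. Hence
$V^\bk\simeq S^W/(J_\Gamma\cap S^W)$.
\end{prop}
\begin{proof}
The product formula for vertex operators reads
\begin{gather*}
\phi_{i(1)}(x_1)\cd\phi_{i(k)}(x_k)v=\pm\prod_{s<l}(x_s-x_l)^{\bra\be_{i(s)},\be_{i(l)}\ket}
\prod_sx_s^{-(M-w_s+1)}\ \Pi,\\
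\Pi=\exp\Big(\sum_{i}\sum_{r>0}\frac{\be_i(-r)}r\sum_{s\in B_i}x_s^r\Big)
\Big|\eta+\sum_i k_i\be_i\Big\ket .
\end{gather*}
By (\ref{gram}), the first product equals $\delta'QD$. Denote by $[F]$ the
coefficient of $\prod_sx_s^{M-w_s}$ in $F$. Taking residues, we obtain
\begin{equation}
\label{res}
\Phi(\delta f)v=\pm[f\delta\delta'QD\,\Pi].
\end{equation}
The coefficients of the monomials in $\be_i(-r)$ in $\Pi$ are, up to nonzero
factors, all products of power sums of the blocks. They span $S^W$. So (\ref{res})
vanishes if and only if $[fQDh]=0$ for all $h\in\delta\delta'S^W$, that is, for all
$W$-antisymmetric $h$. The polynomial $fQD$ is $W$-antisymmetric and the functional
$[\,\cdot\,]$ is $W$-invariant. Therefore this condition is equivalent to
$[fQDh]=0$ for all $h\in S$, which means $fQD\in K$.
\end{proof}

\begin{theo}
\label{rel}
Let $\Gamma$ be complete and $a_i(u)=\sum_{r\ge0}a_{i,r}u^{-r-1}$. Then $I$ is
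generated by the coefficients of $u^{-r}$, $r>M$, in the series
$$a_{i_1}^{(p_1)}(u)\cd a_{i_j}^{(p_j)}(u),\qquad j\ge1,\quad 0\le p_s<m_{i_s}.$$
\end{theo}
\begin{proof}
Here $J_\Gamma=J$. Since $J$ is generated by invariants, its projection to
$\delta S^W$ is $\delta(J\cap S^W)$. So $I^\bk=\Phi(J)$ by Proposition \ref{real}.
For $b\ge1$ the map $\Phi$ turns the factor $(u-x_s)^{-b}$ into a nonzero multiple
of $a_{i(s)}^{(b-1)}(u)$. Hence the elements $\Phi(h\rho_{\bb,r})$ from Lemma
\ref{span} are, up to nonzero factors, all products of degree $\bk$ of a monomial
and one of the listed coefficients.
\end{proof}

Consider the case of rank one: $d=1$, $m_1=m$, $\be_1=\be$, $a_{1,r}=a_r$ and
$M=n+m-1$ with $n\ge1$. Then $a_rv=0$ for $r\ge n$, $a_{n-1}v\ne0$, and
$$N=n-1-m(k-1),\qquad K=\bra x_1^n,\ld,x_k^n\ket .$$
Up to the numbering of modes, $V$ is the space $V_{(m)}(n)$ of \cite{ff} if
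$\bra\be,\be\ket=2m$, and the space $U(n)$ of \cite{ff} if $\bra\be,\be\ket=2m-1$.
Write $\La_k=S^W$ for the ring of symmetric polynomials and put
$J_k(n)=J\cap\La_k$. For both parities $V^k\simeq\La_k/J_k(n)$.

Take $\mathfrak h=\C\be$ and identify each Fock module with the ring of symmetric
functions in an infinite set of variables $\y$ by the rule
$\be(-r)\mapsto m\,p_r(\y)$, where $p_r$ is the power sum. In the even case this is
the identification of \cite{ff}. Let $P_\la$ be the monic Jack polynomial with
Macdonald's parameter $1/m$, denoted by $J_\la(m;\cdot)$ in \cite{ff}. We use the
following facts from \cite[VI.10]{mac}.

a) $P_\la$ is the monomial symmetric function of $\la$ plus terms that are lower in
the dominance order. It vanishes in $k$ variables if $l(\la)>k$.

b) $\exp\big(m\sum_{r>0}p_r(x)p_r(\y)/r\big)=\sum_\la b_\la P_\la(x)P_\la(\y)$ with
$b_\la\ne0$.

c) For $l(\la),l(\mu)\le k$ the constant term of
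$P_\la(x^{-1})P_\mu(x)\prod_{s\ne l}(1-x_s/x_l)^m$ is nonzero if and only if
$\la=\mu$.

\begin{theo}
\label{Jack}
Let $d=1$. If $N<0$, then $V^k=0$. If $N\ge0$, then for both parities the Jack
polynomials $P_\la(\y)$, $\la\subset(N^k)$, form a basis of $V^k$. Another basis
consists of the vectors $a_{r_1}\cd a_{r_k}v$ with
\begin{gather*}
N\ge r_1\ge\ld\ge r_k\ge0\quad\text{in the even case},\\
N+k-1\ge r_1>\ld>r_k\ge0\quad\text{in the odd case}.
\end{gather*}
\end{theo}
\begin{proof}
By Propositions \ref{chord} and \ref{real}, $V^k=0$ for $N<0$ and
$\dim V^k=\binom{N+k}k$ for $N\ge0$. For $\la\subset(N^k)$ put
$f_\la=(x_1\cd x_k)^NP_\la(x^{-1})$. By a), these polynomials form a basis of the
space $L\subset\La_k$ of polynomials of degree at most $N$ in each variable. For
both parities
$$\delta\delta'QD=\Delta^{2m}=\pm(x_1\cd x_k)^{m(k-1)}\prod_{s\ne l}(1-x_s/x_l)^m .$$
Since $N+m(k-1)=n-1$, formula (\ref{res}) together with b) and c) shows that
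$\Phi(\delta f_\la)v$ is a nonzero multiple of $P_\la(\y)$. We have found
$\binom{N+k}k$ independent vectors in $V^k$, so they form a basis. Consequently the
map $\Phi(\delta L)\to V^k$, $a\mapsto av$, is an isomorphism. The listed monomials
form a basis of $\Phi(\delta L)$.
\end{proof}

\section{Dimensions and characters}
Grade each Fock module by $\deg|\mu\ket=0$, $\deg h(-r)=r$. Let $V^{\bk,p}$ be the
component of degree $p$ in $V^\bk$ and put
$$\ch\, V=\sum_{\bk,p}z_1^{k_1}\cd z_d^{k_d}q^p\dim V^{\bk,p}.$$
The conformal weight on $V^{\bk,p}$ is $p$ plus the conformal weight of
$|\eta+\sum k_i\be_i\ket$.

\begin{theo}
\label{char}
Let $\Gamma$ satisfy (\ref{peo}). For any lattice (\ref{gram}) and any
$M\ge\max m_i$,
$$\ch\, V=\sum_{\bk:\ N\ge0}z_1^{k_1}\cd z_d^{k_d}\prod_{i=1}^d\qb{N+\nu_i+k_i}{k_i},$$
where $N=M-\sum_im_ik_i$ and $\nu_i=\sum_{j<i,\,j\sim i}k_j$.
\end{theo}
\begin{proof}
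We have $\deg(\delta\delta'QD)=(k-1)w-\sum k_i\nu_i$. So for homogeneous $f$ the
vector (\ref{res}) has degree
$$\sum_s(M-w_s)-\deg(\delta\delta'QD)-\deg f=\sum_ik_i(N+\nu_i)-\deg f.$$
The Hilbert series in Proposition \ref{chord} is a palindromic polynomial of degree
$\sum k_i(N+\nu_i)$. By Proposition \ref{real} it is therefore the character of
$V^\bk$.
\end{proof}

\begin{cor}
\label{dim}
If $\Gamma$ is complete, then $\dim V$ is the coefficient of $t^M$ in
$(1-t-t^{m_1}-\cd-t^{m_d})^{-1}$. In rank one $\dim V=F^{(m)}_n$ for both parities,
so Conjecture 5.2 of \cite{ff} is true.
\end{cor}
\begin{proof}
For complete $\Gamma$ we get $\dim V^\bk=(N+k)!/(N!\,k_1!\cd k_d!)$. The sum of these
numbers is the stated coefficient. In rank one denote this coefficient by $T_M$.
Then $T_M=1$ for $M<m$ and $T_M=T_{M-1}+T_{M-m}$ for $M\ge m$. Hence
$T_{n+m-1}=n+1$ for $n<m$, and $T_{n+m-1}=F_n^{(m)}$ for all $n$.
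\end{proof}

\section{Fusion procedure}
In this section the rank is one and the parity is arbitrary. Let $A(n)\subset A$ be
generated by $a_0,\ld,a_{n-1}$ and put $I(n)=I\cap A(n)$, so that
$V\simeq A(n)/I(n)$. Let $R$ be the supercommutative algebra with generators
$y_1,\ld,y_n$, of the same parity as $a_r$, and relations $y_iy_j=0$ for $|i-j|<m$.
It has the basis
\begin{equation}
\label{adm}
y_{j_1}\cd y_{j_k},\qquad j_{s+1}-j_s\ge m .
\end{equation}
These monomials correspond to placements of $k$ unlabeled rods of length $m$ in $M$
cells, $j_s$ being the left ends. In particular $\dim R^k=\dim V^k$.

For $Z=(z_1,\ld,z_n)$ with pairwise distinct coordinates let $I_Z$ be the kernel of
the homomorphism
$$A\to R,\qquad a_r\mapsto\sum_jz_j^ry_j,$$
and put $I_Z(n)=I_Z\cap A(n)$. Since $A(n)$ maps onto $R$, the subspaces $I_Z(n)^k$
and $I(n)^k$ of $A(n)^k$ have the same dimension. We call a family $Z(\ve)\to0$
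\emph{good} if $I_{Z(\ve)}(n)^k\to I(n)^k$ in the Grassmannian for every $k$. By
the equality of dimensions, this holds as soon as every element of $I(n)^k$ is a
limit of elements of $I_{Z(\ve)}(n)^k$.

\begin{rem}
Conjecture 5.1 of \cite{ff} is stated for the ideal generated by
$\xi(z_i)\xi(z_j)$, $|i-j|<m$, where $\xi(z)=\sum_{i<n}\xi_iz^i$ and $\xi_i$ acts as
the mode $a_{n-1-i}$. Put $y_j=\xi(z_j)/\prod_{i\ne j}(z_j-z_i)$. Then
$\sum_jz_j^ry_j=\sum_{i=0}^r h_i(Z)\xi_{n-1-r+i}$, where $h_i$ are the complete
symmetric polynomials. So that ideal differs from $I_Z(n)$ by a linear change of
variables which tends to the identity. Thus the conjecture says that, in the even
case, the families (\ref{regime}) are good.
\end{rem}

Let $X_k(Z)$ be the set of points $(z_{j_1},\ld,z_{j_k})$ with indices as in
(\ref{adm}). For $f\in\La_k$ the image of $\Phi(\delta f)$ in $R$ is
$k!\sum(\delta f)(z_{j_1},\ld,z_{j_k})\,y_{j_1}\cd y_{j_k}$. Hence
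$\Phi(\delta f)\in I_Z$ if and only if $f$ vanishes on $X_k(Z)$. We say that
$f\in\La_k$ is a \emph{limit relation} for the family $Z(\ve)$ if $f=\lim f_\ve$,
where the $f_\ve\in\La_k$ have bounded degrees and vanish on $X_k(Z(\ve))$. Limit
relations form an ideal of $\La_k$.

\begin{lem}
\label{crit}
If for every $k$ all elements of $J_k(n)$ are limit relations, then the family is
good. For a good family the ideal of limit relations equals $J_k(n)$.
\end{lem}
\begin{proof}
Let $\varpi_Z:A\to A(n)$ be the homomorphism sending $a_r$ to $\sum c_ia_i$, where
$\sum c_ix^i$ is the remainder of $x^r$ modulo $\prod_j(x-z_j)$. It depends
polynomially on $Z$ and is the identity on $A(n)$. For all $a\in A$ we have
$a-\varpi_Za\in I_Z$ and $a-\varpi_0a\in I$.

If $f=\lim f_\ve$ is a limit relation, then $\varpi_0\Phi(\delta f)$ is the limit of
the elements $\varpi_{Z(\ve)}\Phi(\delta f_\ve)\in I_{Z(\ve)}(n)$. Together with
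Proposition \ref{real} this proves the first claim. It also shows that all limit
relations of a good family lie in $J_k(n)$. Finally, let the family be good and let
$a\in I^k$. Choose $b_\ve\in I_{Z(\ve)}(n)^k$ tending to $\varpi_0a$. Then the
elements $a-\varpi_{Z(\ve)}a+b_\ve\in I_{Z(\ve)}$ stay in a fixed
finite-dimensional space and tend to $a$.
\end{proof}

Call an index $j$ \emph{essential} if $j\le n-m$ or $j>m$. These are the indices
which occur in the monomials (\ref{adm}) with $k\ge2$. If $n\ge2m$, all indices are
essential.

\begin{prop}
\label{suff}
Let $Z(\ve)\to0$. Suppose that $z_j(\ve)=\zeta_\ve(j)$ for all essential $j$, where
$\zeta_\ve$ are polynomials of degree at most two and $\zeta_\ve\to0$. Then the
family is good.
\end{prop}
\begin{proof}
We use Lemma \ref{crit}. The generator $x^n$ of $J_1(n)$ is the limit of
$\prod_j(x-z_j(\ve))$. Let $k\ge2$. Apply Lemma \ref{deform} to the polynomial
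$\zeta(c)=\zeta_\ve(c-\frac{m-1}2)$. For $r>N$ the symmetric polynomial $g_r^\zeta$
vanishes on $X_k(Z(\ve))$ and tends to $g_r$. These $g_r$ generate $J_k(n)$.
\end{proof}

\begin{rem}
\label{easy}
If $n\le m+1$, there are at most two essential indices, so every family is good. If
$m=1$, every family is good as well (in the even case this is a theorem of
\cite{one}). Indeed, then $\pi_s=u-x$, and (\ref{gz}) can be used with arbitrary
numbers $z_j$ in place of $\zeta(j)$.
\end{rem}

We turn to necessary conditions.

\begin{lem}
\label{window}
If $(z_1(\ve),\ld,z_n(\ve))$ is good, then so is $(z_i(\ve),\ld,z_j(\ve))$ for any
$i\le j$.
\end{lem}
\begin{proof}
It is enough to remove one end point $z$, which is $z_1$ or $z_n$. Let $Z'$ be the
remaining family. Fix $k$ and pass to any sequence $\ve\to0$ along which
$I_{Z'(\ve)}(n-1)^k$ converges. An element of the limit has the form
$\Phi(\delta f)$, where $f=\lim f_\ve$ is a limit relation for $Z'$. The polynomial
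$f_\ve\prod_s(x_s-z(\ve))$ vanishes on $X_k(Z(\ve))$. By Lemma \ref{crit},
$x_1\cd x_kf\in J_k(n)$. By Theorem \ref{key} this means that
$x_1\cd x_kfD\in\bra x_s^n\ket$. Hence $fD\in\bra x_s^{n-1}\ket$, that is,
$f\in J_k(n-1)$. So the limit is contained in $I(n-1)^k$, and it equals $I(n-1)^k$
by dimension. Since the Grassmannian is compact, $Z'$ is good.
\end{proof}

Put $\gamma_j=z_{j+1}-z_j$. Below we work with $k=2$ and write $e_1=x_1+x_2$,
$e_2=x_1x_2$. From $G=(1-e_1t+e_2t^2)^{-m}$ we get
\begin{equation}
\label{g23}
g_2=-m\Big(e_2-\frac{m+1}2e_1^2\Big),\qquad
g_3=-m(m+1)\Big(e_1e_2-\frac{m+2}6e_1^3\Big).
\end{equation}

\begin{prop}
\label{nec}
For any good family and $1\le j\le n-m-1$,
$$\kappa_j=\frac{\gamma_j+\gamma_{j+m}}{z_{j+m+1}-z_j}\longrightarrow\frac2{m+1}.$$
\end{prop}
\begin{proof}
By Lemma \ref{window} we may assume that $n=m+2$ and $j=1$. Then $X_2(Z)$ consists
of the points $(z_1,z_{m+1})$, $(z_1,z_{m+2})$, $(z_2,z_{m+2})$. The polynomial
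$$\kappa_1(x_1-z_1)(x_2-z_1)-(e_1-z_1-z_{m+1})(e_1-z_1-z_{m+2})$$
vanishes at all three. Take a sequence along which
$\kappa_1\to\kappa\in\C\cup\{\infty\}$. We obtain the limit relation
$\kappa e_2-e_1^2$, or $e_2$ if $\kappa=\infty$. Here $N=1$, so the degree two part
of $J_2(n)$ is spanned by $g_2$. Lemma \ref{crit} and (\ref{g23}) give
$\kappa=2/(m+1)$.
\end{proof}

\begin{cor}
\label{false}
Conjecture 5.1 of \cite{ff} holds if $m=1$ or $n\le m+1$. In all other cases no
family satisfying (\ref{regime}) is good.
\end{cor}
\begin{proof}
The first claim is Remark \ref{easy}. Under (\ref{regime}) we have
$\gamma_j/\gamma_1\to0$ for $j>1$. Hence $\kappa_1\to1$, while $2/(m+1)\ne1$ for
$m\ge2$.
\end{proof}

For example, in the even case take $m=2$, $n=4$ and $z_j=\ve+\cd+\ve^j$. Then
$2a_0a_2+a_1^2$ is a limit of elements of $I_{Z(\ve)}(4)$. The only quadratic
relation of this weight in $V$ is $3a_0a_2+2a_1^2$.

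\begin{theo}
\label{fusion}
Let $m\ge2$ and let $Z=(z_1,\ld,z_n)$ have pairwise distinct coordinates. Then
$\lim_{\ve\to0}I_{\ve Z}(n)=I(n)$ if and only if there is a polynomial $\zeta$ of
degree at most two such that $z_j=\zeta(j)$ for all essential $j$.
\end{theo}
\begin{proof}
Sufficiency follows from Proposition \ref{suff}. Now let $\ve Z$ be good. We may
assume that $n\ge m+2$. Proposition \ref{nec} gives
\begin{equation}
\label{e1}
2(z_{j+m+1}-z_j)=(m+1)(\gamma_j+\gamma_{j+m}),\qquad 1\le j\le n-m-1 .
\end{equation}
We claim that in addition, for $1\le j\le n-m-2$,
\begin{equation}
\label{e2}
6(z_{j+m+2}-z_j)=(m+2)(2\gamma_j+\gamma_{j+1}+\gamma_{j+m}+2\gamma_{j+m+1}).
\end{equation}

By Lemma \ref{window} it is enough to prove this for $n=m+3$ and $j=1$. Put
$u_i=z_{i+1}$ and $v_i=z_{i+m+1}$, so that
$X_2(Z)=\{(u_i,v_l):\ 0\le i\le l\le2\}$. Here $N=2$, and $g_3$ is a limit relation.
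The space of symmetric polynomials of degree at most $p$ vanishing on $X_2(Z)$ has
a basis with linearly independent top parts. After the substitution
$x\mapsto x/\ve$ this space tends to the span of these top parts. So every
homogeneous limit relation is the top part of a polynomial vanishing on $X_2(Z)$.
By (\ref{g23}), there is a symmetric polynomial $F$ vanishing on $X_2(Z)$ with top
part $e_1e_2-\frac{m+2}6e_1^3$.

The polynomial $F+\frac{m+2}6\prod_{i=0}^2(e_1-u_0-v_i)$ has top part $e_1e_2$. For
$x_1=u_0$ it has degree at most two in $x_2$ and vanishes at $v_0,v_1,v_2$. So it
is divisible by $x_1-u_0$, and by symmetry also by $x_2-u_0$. Thus, for some
constant $c$,
$$F=(x_1-u_0)(x_2-u_0)(e_1-c)-\frac{m+2}6\prod_{i=0}^2(e_1-u_0-v_i).$$
Put $x_2=v_2$ and divide by $x_1-u_0$. We obtain the quadratic polynomial
$$(v_2-u_0)(x_1+v_2-c)-\frac{m+2}6(x_1+v_2-u_0-v_0)(x_1+v_2-u_0-v_1)$$
with roots $u_1$ and $u_2$. The formula for the sum of the roots gives
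$$6(v_2-u_0)=(m+2)(u_1+u_2-2u_0+2v_2-v_0-v_1),$$
which is (\ref{e2}).

Equations (\ref{e1}) and (\ref{e2}) are linear in $Z$, and they hold for $z_i=1$ and
for $z_i=i$. Each of them also holds for $z_i=(i-i_0)^2$, where $i_0$ is the
midpoint of the range of indices in that equation, since then both sides vanish.
So they hold for all polynomials of degree at most two.

Since $m\ge2$, the indices $1,2,m+1$ are distinct. Subtract from $Z$ the polynomial
of degree at most two that agrees with it at these indices. We get a solution of
(\ref{e1}) and (\ref{e2}) with $z_1=z_2=z_{m+1}=0$, and we have to show that it
vanishes at all essential indices. Equation (\ref{e1}) with $j=1$ gives
$(m-1)z_{m+2}=0$. Suppose that $z_j=z_{j+1}=z_{j+m}=z_{j+m+1}=0$ and $j\le n-m-2$.
Then (\ref{e1}) for $j+1$ and (\ref{e2}) for $j$ become
\begin{align*}
(m+1)z_{j+2}+(m-1)z_{j+m+2}&=0,\\
(m+2)z_{j+2}+2(m-1)z_{j+m+2}&=0.
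\end{align*}
The determinant of this system is $m(m-1)\ne0$. Hence $z_{j+2}=z_{j+m+2}=0$, and
the theorem follows by induction on $j$.
\end{proof}

\begin{rem}
For other $Z$ even the character of the limit may be wrong. Let $m=2$ and
$Z=(0,1,2,3,5)$. On $X_2(Z)$ the pair $(e_1,e_2)$ takes the values
$(2,0)$, $(3,0)$, $(5,0)$, $(4,3)$, $(6,5)$, $(7,10)$. The polynomials
$1,e_1,e_1^2,e_2,e_1^3,e_1e_2$ are linearly independent on this set. So the quotient
of $\La_2$ by the limit relations has Hilbert series $1+q+2q^2+2q^3$, while
$\La_2/J_2(5)$ has Hilbert series $1+q+2q^2+q^3+q^4$.
\end{rem}

\section{Discussion}
\subsection{Higher levels.}
Consider the even case of rank one. Let $V_\ell\subset V^{\otimes\ell}$ be generated
from $v^{\otimes\ell}$ by the diagonal action of the modes $a_r$. Let $R_\ell$ be the
quotient of $\C[y_1,\ld,y_n]$ by all monomials $y_{j_0}\cd y_{j_\ell}$ with
$j_0\le\ld\le j_\ell<j_0+m$. Thus $V_1=V$ and $R_1=R$. For $m=1$ the space $V_\ell$
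is the fusion limit of $R_\ell$ at every level $\ell$ (see \cite{one}, and also
\cite{ap}). It is natural to expect that Proposition \ref{suff} extends in the same
way. For $m\ge3$ this is impossible for any choice of the points.

\begin{prop}
Let $m\ge3$. For every sufficiently large $\ell$ there exist $n$ and $k$ such that
$\dim V_\ell^k<\dim R_\ell^k$.
\end{prop}
\begin{proof}
Put $h=m\ell$, $M=mb$, $n=M-m+1$ and $k=\ell(b-1)$, and let $b\to\infty$. Splitting
the variables into $\ell$ groups gives a ring homomorphism
$$\La_k\to\bigoplus_{k_1+\cd+k_\ell=k}\ \bigotimes_{j=1}^\ell\La_{k_j}/J_{k_j}(n),$$
where a factor with $k_j=0$ is $\C$. By Proposition \ref{real} its kernel consists
of all $f$ with $\Phi(f)v^{\otimes\ell}=0$. So its image is isomorphic to $V_\ell^k$.
In a nonzero summand the numbers $N_j=M-mk_j$ are nonnegative, and their sum is
$h$. Therefore $G(t)$ maps to a polynomial in $t$ of degree at most $h$. The $g_r$
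generate $\La_k$, because $\log G=m\sum p_rt^r/r$. Hence the image is generated by
$g_1,\ld,g_h$. Each summand vanishes in degrees above $\sum k_jN_j\le bh$. Counting
the monomials in $g_1,\ld,g_h$ of degree at most $bh$, we get
$$\dim V_\ell^k\le(1+o(1))\frac{(bh)^h}{h!^2}\le(1+o(1))\,e^h\,\frac{b^h}{h!}.$$

Now take a standard Young tableau $T$ with $m$ rows and $\ell$ columns, and integers
$0\le c_1<\ld<c_h\le b-1$. For each column $j$ remove from $\{1,\ld,M\}$ the cells
$i+mc_{T(i,j)}$, $1\le i\le m$. The remaining intervals have lengths divisible by
$m$, so they are tiled by $b-1$ rods in a unique way. This gives a monomial
(\ref{adm}). The product of these $\ell$ monomials is a nonzero monomial in
$R_\ell^k$. It determines how many times each cell is covered. Hence it determines
the removed cells, and then the numbers $c_s$ and the rows of $T$. Thus
$$\dim R_\ell^k\ge f\binom bh=(1+o(1))\,f\,\frac{b^h}{h!},\qquad
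f=h!\prod_{i=0}^{m-1}\frac{i!}{(\ell+i)!},$$
where $f$ is the number of tableaux, given by the hook formula. By Stirling's
formula $f^{1/h}\to m$ as $\ell\to\infty$. Since $m>e$, we have $f>e^h$ for large
$\ell$.
\end{proof}

\subsection{Open questions.}
The argument above gives nothing for $m=2$, and we do not know whether
$\dim V_\ell=\dim R_\ell$ for all $\ell$ in this case. For families $Z(\ve)$ which
are not of the form $\ve Z$ we have a sufficient condition (Proposition \ref{suff})
and a necessary one (Proposition \ref{nec}), but no explicit criterion.

\end{document}
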